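\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\def\df#1{{\em #1\/}}
\def\eg{\widehat{g}}
\def\ocr{\mathrm{cr}}
\def\ncr{\widetilde{\mathrm{cr}}}
\def\NN{\mathbb{N}}
\def\SS{\mathbb{S}}
\def\F{\mathcal{F}}

\begin{document}
\title{Seams and Forbidden Crossing Sequences for Drawing Graphs in Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The crossing sequence of a graph lists its crossing numbers in the surfaces of genus $0,1,2,\ldots$. Archdeacon, Bonnington, and \v{S}ir\'a\v{n} conjectured that every sequence of integers that decreases strictly to zero arises in this way. The conjecture is disproved, both for orientable and for nonorientable surfaces. It is shown that if the crossing number of a nonplanar graph is at least $c s^3$ times its Euler genus, then $s^2$ crossings can be removed by using $O(s)$ crosscaps or $O(s^{3/2})$ handles. A question of DeVos, Mohar, and \v{S}\'amal on drawings of disjoint unions is also answered in the negative.
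\end{abstract}

\section{Introduction}

\v{S}ir\'a\v{n}~\cite{siran} initiated the study of how the crossing number of a graph depends on the surface. Let $\ocr_k(G)$ be the minimum number of crossings in a drawing of $G$ in the orientable surface $\SS_k$ of genus $k$. The numbers $\ocr_0(G),\ocr_1(G),\ldots$, listed up to the first zero, form the \df{orientable crossing sequence} of $G$. The \df{nonorientable crossing sequence} $\ncr_0(G),\ncr_1(G),\ldots$ is defined in the same way for the surfaces $\NN_k$ with $k$ crosscaps. Both sequences start with the usual crossing number $\ocr(G)$. Both are strictly decreasing, since any one crossing can be replaced by a handle or by a crosscap.

Every convex sequence that decreases strictly to zero is an orientable crossing sequence~\cite{siran}. Archdeacon, Bonnington, and \v{S}ir\'a\v{n}~\cite{abs} found crossing sequences that are not convex and realized every sequence $(a,b,0)$ with $a>b>0$ in the nonorientable case. They conjectured in 2001 that there is no restriction at all: every sequence of integers that decreases strictly to zero should be an orientable crossing sequence and a nonorientable one. DeVos, Mohar, and \v{S}\'amal~\cite{dms} supported the conjecture by realizing every $(a,b,0)$ in the orientable case. Thus the first handle may save a single crossing while the second one saves arbitrarily many. To our knowledge, no necessary condition other than strict monotonicity has been found so far.

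In this paper, we show that the conjecture is false in both of its forms. Let $\eg(G)$ denote the Euler genus of $G$. We prove that there is a constant $c$ such that, for each integer $s\ge2$, every nonplanar graph with $\ocr(G)\ge c s^3\,\eg(G)$ satisfies
$$\ocr_k(G)\le \ocr(G)-s^2 \ \text{ for } k\ge cs^{3/2}
\qquad\text{and}\qquad
\ncr_k(G)\le \ocr(G)-s^2 \ \text{ for } k\ge cs$$
(Theorem~\ref{th-main}). It follows that, if $k$ is large enough and $N$ is large compared with $k$, then
$$(N,\ N-1,\ N-2,\ \ldots,\ N-k,\ 0)$$
is not a crossing sequence of either kind. The constants are effective, but we have not tried to make them small, and we do not determine the length of a shortest counterexample.

Our approach comes from the work of Mohar and \v{S}koda~\cite{ms} on obstructions for the Klein bottle. They describe a part of a 2-sum by its Euler genus and by the Euler genus of the graph $G^+$ in which the other part is replaced by an edge. Richter's formula~\cite{richter} then turns minimality of the whole graph into conditions on the parts, and disjoint K-graphs supply lower bounds on the genus. We apply this scheme to parts of a drawing. Such a part may be attached to the rest at arbitrarily many vertices. We arrange these vertices along a few arcs, called \df{seams}, and we extend the operation $G^+$ by putting a wheel on each seam.

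In Sect.~\ref{sc-pieces}, we show that a part can be redrawn without crossings at a small cost if this operation makes it a planar graph. In Sect.~\ref{sc-critical}, the formula for 2-sums reduces the search for such parts to a drawing with a 3-connected core. The core is cut into regions in Sect.~\ref{sc-regions}. In Sect.~\ref{sc-main}, a second use of the formula shows that enough of the regions can be redrawn.

Additivity is used only for the Euler genus, and it has no analogue for crossing numbers. DeVos, Mohar, and \v{S}\'amal~\cite{dms} asked whether the disjoint union of two connected graphs has, in every surface, an optimal drawing in which the two graphs do not cross each other. This is known for the Klein bottle~\cite{bggp} and for the torus~\cite{cms}. A short counting argument in Sect.~\ref{sc-unions} shows that it fails in every surface of sufficiently large Euler genus.

\section{Preliminaries}
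\label{sc-prelim}

Graphs are finite and may have multiple edges. We refer to~\cite{mt} for basic facts about embeddings. The orientable genus of $G$ is denoted by $g(G)$. Recall that $G$ embeds into $\SS_k$ for all $k\ge g(G)$ and into $\NN_k$ for all $k>\eg(G)$. All constants hidden in the $O$-notation are absolute.

We need two results on the Euler genus. The second one is stated in the form used in~\cite{ms}.

\begin{theorem}[Stahl and Beineke~\cite{sb}]
\label{th-blocks}
The Euler genus is additive over components and over blocks.
\end{theorem}

\begin{theorem}[Richter~\cite{richter}]
\label{th-richter}
If $G_1$ and $G_2$ are edge-disjoint connected graphs with exactly two common vertices $x$ and $y$, then
$$\eg(G_1\cup G_2)=\min\{\eg(G_1)+\eg(G_2)+2,\ \eg(G_1+xy)+\eg(G_2+xy)\}.$$
\end{theorem}

\begin{corollary}
\label{cr-sum}
Let $G_1,\ldots,G_r$ be edge-disjoint subgraphs of $G$ without isolated vertices. Suppose that each $G_i$ contains at most two vertices that lie in another $G_j$ and have degree at least\/ $3$ in $G$. Then $\eg(G_1)+\cdots+\eg(G_r)\le\eg(G)$.
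\end{corollary}

\begin{proof}
A vertex of degree 2 that lies in two of the subgraphs has degree 1 in both. We delete all such vertices, which does not change any $\eg(G_i)$. Each subgraph now meets the union of the others in at most two vertices, so by induction we may assume that $r=2$. If there are two common vertices and they are joined by a path in each of $G_1$ and $G_2$, we apply Theorem~\ref{th-richter} to the components containing them and Theorem~\ref{th-blocks} to the rest. Otherwise, every block of $G_1\cup G_2$ lies in $G_1$ or in $G_2$, and Theorem~\ref{th-blocks} suffices.
\end{proof}

The following facts are standard.

\begin{observation}
\label{obs-basic}
\begin{enumerate}[label=\rm(\roman*)]
\item Identifying two vertices increases the orientable genus by at most\/ $1$ and the Euler genus by at most\/ $2$.
\item Let $A$ be a subgraph of $G$ that meets the rest of $G$ only in $x$ and $y$ and contains an $(x,y)$-path. If $A+xy$ is planar, then replacing $A$ by the edge $xy$ does not change the set of surfaces into which $G$ embeds.
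\end{enumerate}
\end{observation}

Finally, we shall use two classical theorems about planar graphs.

\begin{theorem}[Tutte~\cite{tutte}]
\label{th-tutte}
Each face of a simple 3-connected plane graph $T$ is bounded by an induced cycle $C$ such that $T-V(C)$ is connected.
\end{theorem}

\begin{theorem}[Lipton and Tarjan~\cite{lt}]
\label{th-lt}
Let $J$ be a planar graph with $n$ vertices, which have nonnegative weights with sum $W$, and let $0<t\le W$. Then there is a set of $O(\sqrt{nW/t})$ vertices whose deletion leaves only components of weight at most $t$.
\end{theorem}

\section{Pieces with terminals and seams}
\label{sc-pieces}

A \df{diagram} is a connected loopless graph $H$ embedded in the oriented sphere, together with an independent set $X$ of vertices of degree 4, called \df{crossings}. To \df{split} a crossing means to replace it by two \df{copies}, each incident with one pair of opposite edges. For $Y\subseteq X$, let $H_Y$ be the graph obtained by splitting all crossings in $Y$.

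A drawing of a connected graph $G$ in the sphere gives a diagram: we put a vertex at each crossing point and subdivide all edges. Then $H_X$ is a subdivision of $G$. An embedding of $H_Y$ into a surface gives a drawing of $G$ in that surface with at most $|X|-|Y|$ crossings. Our goal is therefore to find a large set $Y$ such that $H_Y$ has small genus.

Subgraphs of $H$ are specified by their edge sets and have no isolated vertices. For a subgraph $A$, let $\partial A$ be the set of vertices incident both with an edge in $A$ and with an edge not in $A$. Let $A^*$ be the subgraph of $H_X$ with the same edges as $A$. We choose one edge at each crossing and give it weight 1, and we give all other edges weight 0. The total weight of $A$ is denoted by $w(A)$. Note that $w(H)=|X|$, and that each crossing in $V(A)\setminus\partial A$ contributes 1 to $w(A)$.

A \df{seam} of $A$ is a simple directed arc $P$ in the sphere with the following properties:
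\begin{enumerate}[label=(S\arabic*)]
\item $P$ meets $H$ precisely in vertices $v_1,\ldots,v_m\in V(A)\setminus X$, where $m\ge3$. These are interior points of $P$ and are numbered along $P$.
\item At each $v_j$, the edges of $A$ leave $P$ to the left and all other edges leave $P$ to the right.
\end{enumerate}
A \df{collar} of $P$ is a thin closed disk on the left of $P$ that has $P$ on its boundary and meets $H$ only in $v_1,\ldots,v_m$ and in initial segments of the edges of $A$ at these vertices.

A \df{piece} is a subgraph $A$ together with a possibly empty set of pairwise disjoint seams. The vertices of $\partial A$ that lie on none of these seams are the \df{terminals} of $A$. The \df{closure} $A^+$ is obtained from $A^*$ by adding a wheel for each seam $P$. The wheel consists of a cycle $v_1v_2\ldots v_mv_1$ of new edges and a new vertex $z_P$, the \df{hub}, joined to $v_1,\ldots,v_m$. We emphasize that the crossings are split in $A^+$, so the closure need not be planar.

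Edge-disjoint pieces are \df{compatible} if their seams have collars with pairwise disjoint interiors. In this case we can \df{open} all the seams, as follows. We compress each collar into its left half. This carries along the edges of the piece and a copy of each $v_j$. The original vertex $v_j$ stays on the seam and keeps the edges that are not carried away. The right half of the collar becomes an empty disk. We can use this disk in either of two ways:
\begin{enumerate}[label=(O\arabic*)]
\item We can draw in it the wheel on the moved vertices $v_1,\ldots,v_m$. They then appear clockwise around $z_P$.
\item We can draw in it a vertex $z'_P$ joined to the vertices $v_1,\ldots,v_m$ that stayed on the seam. They then appear anticlockwise around $z'_P$.
\end{enumerate}

The next theorem shows that the cost of redrawing a piece does not depend on the lengths of its seams. The operation performed at the hubs in its proof is known as the zip product~\cite{bokal}.

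\begin{theorem}
\label{th-replace}
Let $A_1,\ldots,A_r$ be compatible pieces of a diagram $H$ whose closures are planar. Let $q$, $\tau$, and $w$ be the sums of their numbers of seams, their numbers of terminals, and their weights, respectively. Then there is a set $Y\subseteq X$ with $|Y|\ge w$ such that
\begin{enumerate}[label=\rm(\roman*)]
\item $\eg(H_Y)\le 2q+4\tau$, and
\item $g(H_Y)\le 7q+2\tau+\sqrt{12qw}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Y$ be the set of crossings that lie in at least one of the pieces. Clearly $|Y|\ge w$. Open all seams and delete the pieces, keeping their terminals and the vertices that stayed on the seams. Then split the terminals that are crossings. Each of them has at most three edges left, so one of its copies has degree at most 1. Hence the resulting graph $B$ is still plane. We add the vertices $z'_P$ to its sphere as in (O2).

Let $A$ be the disjoint union of $A_1^*,\ldots,A_r^*$. The graph $H_Y$ is obtained from the disjoint union of $A$ and $B$ by identifying corresponding vertices on the seams and by making at most $2\tau$ further identifications at the terminals.

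Embed each $A_i^+$ into an oriented sphere of its own. A wheel is 3-connected, so the vertices of each seam $P$ appear around $z_P$ in their natural cyclic order, either clockwise or anticlockwise. We call $P$ \df{positive} in the first case and \df{negative} in the second. Delete the rims of the wheels. For each seam $P$, remove small disks around $z_P$ and $z'_P$ and join the two holes by a tube. The cyclic orders agree up to reversal, so the tube can be attached in such a way that corresponding spokes are joined through it without crossings. Contracting the resulting edges makes the identifications along $P$. Each tube increases the total Euler genus by at most 2, and (i) follows by Observation~\ref{obs-basic}(i).

The tube of a positive seam respects the orientations of the spheres, but the tube of a negative seam does not. Let $V_1$ and $V_2$ be the sets of vertices of $A$ on the positive and the negative seams, respectively. Take a maximum family of disjoint $(V_1,V_2)$-paths in $A$, and let $\mu$ be its size. By Menger's Theorem, $A$ is the union of two edge-disjoint graphs $D_1$ and $D_2$ with at most $\mu$ common vertices such that $V_1\subseteq V(D_1)$ and $V_2\subseteq V(D_2)$. Draw $D_1$ with the hubs of the positive seams in the spheres chosen above. Draw $D_2$ with the hubs of the negative seams in mirror copies of these spheres. Now all $q$ tubes respect the orientations. After adding them and making the remaining identifications, we obtain
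\begin{equation}
\label{eq-mu}
g(H_Y)\le q+\mu+2\tau.
\end{equation}

It remains to bound $\mu$. Extend each of the $\mu$ paths by a spoke at both ends. This gives a subdivision of a planar multigraph whose vertices are the $q$ hubs. Hence the paths fall into at most $3q$ nonempty classes according to the pair of seams that they join.

Consider three paths in the same class. They join a positive seam $P$ and a negative seam $P'$ of one piece $A_i$. We claim that some crossing has its two copies on two different paths among these three. Suppose not. Then the paths give three disjoint walks in $A_i$, and thus three disjoint paths with the same ends. So we have three internally disjoint $(z_P,z_{P'})$-paths in the chosen embedding of $A_i^+$, and three such paths in the opened diagram with the wheels drawn as in (O1). They pair the same spokes in the same way. In any plane graph, the clockwise orders of three internally disjoint paths at their two common ends are opposite. However, our two embeddings have the same rotation at $z_P$ and opposite rotations at $z_{P'}$. This contradiction proves the claim.

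Call two paths \df{adjacent} if they contain the two copies of one crossing. By the claim and Mantel's Theorem, a class of $p$ paths contains at least $\binom p2-\frac{p^2}{4}=\frac{p(p-2)}4$ adjacent pairs. A crossing accounts for at most one such pair. If it does, then all four of its edges lie in one piece, so it contributes to $w$. Summing over the classes, we get $\sum p(p-2)\le4w$, and hence $\sum(p-1)^2\le 4w+3q$. The Cauchy--Schwarz inequality gives
$$\mu\le 3q+\sum(p-1)\le 3q+\sqrt{3q(4w+3q)}\le 6q+\sqrt{12qw}.$$
Together with~(\ref{eq-mu}), this proves (ii).
\end{proof}

\section{Critical subgraphs}
\label{sc-critical}

Let us fix a diagram $H$ and an integer $s\ge2$. We put
$$t=s^2\qquad\text{and}\qquad M=c_0s^3,$$
where $c_0\ge20$ is an absolute constant that will be chosen in Sect.~\ref{sc-main}. No constant introduced before that choice depends on $c_0$. For a subgraph $K$ of $H$, define
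$$\varphi(K)=5\,\eg(K^*)+|\partial K|-4.$$
We say that $K$ is \df{rich} if $w(K)\ge\max\{t,\,M\varphi(K)\}$. A rich subgraph is \df{critical} if none of its proper subgraphs is rich.

The parameter $\varphi$ is chosen so that richness passes to a part of a 2-sum.

\begin{lemma}
\label{lm-critical}
Let a critical subgraph $K$ be the union of edge-disjoint subgraphs $K_1$ and $K_2$ with at most two common vertices. Then $w(K_1)<t$ or $w(K_2)<t$.
\end{lemma}

\begin{proof}
Copies of crossings have degree at most 2 in $K^*$. Thus Corollary~\ref{cr-sum} gives $\eg(K_1^*)+\eg(K_2^*)\le\eg(K^*)$. We also have $|\partial K_1|+|\partial K_2|\le|\partial K|+4$. Therefore
$$M\varphi(K_1)+M\varphi(K_2)\le M\varphi(K)\le w(K)=w(K_1)+w(K_2),$$
and so $w(K_i)\ge M\varphi(K_i)$ for some $i$. If both weights were at least $t$, then $K_i$ would be a proper rich subgraph of $K$.
\end{proof}

Next we show that a critical subgraph of large weight is a 3-connected graph whose edges have been replaced by subgraphs of small weight.

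\begin{lemma}
\label{lm-core}
Let $K$ be a critical subgraph with $w(K)\ge3t$. Then there are a simple 3-connected graph $T$ with $V(T)\subseteq V(K)$ and a decomposition of $K$ into edge-disjoint subgraphs $K_e$, $e\in E(T)$, such that the following holds for each edge $e=xy$ of $T$:
\begin{enumerate}[label=\rm(\roman*)]
\item $w(K_e)<t$,
\item $K_e$ meets the union of the other subgraphs precisely in $x$ and $y$, and
\item $K_e$ contains an $(x,y)$-path.
\end{enumerate}
\end{lemma}

\begin{proof}
The \df{attachments} of a set $E\subseteq E(K)$ are the vertices incident both with $E$ and with $E(K)\setminus E$. Call $E$ \df{light} if it has weight less than $t$ and at most two attachments. Single edges are light. Take a partition of $E(K)$ into as few light parts as possible. There are at least four parts, since $w(K)\ge3t$.

Suppose that a union of parts contains at least two parts and omits at least two. Then it has at least three attachments. Otherwise, the union or its complement would be light by Lemma~\ref{lm-critical}, and we could merge its parts.

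In particular, the union of any two parts has at least three attachments. A part with at most one attachment would violate this, together with another part containing that attachment (or any other part, if there is no attachment). So each part has exactly two attachments. Let $T$ be the graph that has, for each part, an edge joining its attachments. The statement about two parts shows that $T$ has no parallel edges and no vertices of degree 2. Hence its minimum degree is at least 3. A vertex-cut of size at most 2 would divide $E(T)$ into two sets of at least three edges each, contrary to the previous paragraph. Thus $T$ is 3-connected, and (i) and (ii) hold.

Suppose that (iii) fails for $e=xy$. Add the edges of the component of $K_e$ containing $x$ to another part attached at $x$, and add the remaining edges of $K_e$ to another part attached at $y$. Each of the two enlarged parts has at most two attachments and weight less than $2t$. Its complement has weight more than $t$, so it is light by Lemma~\ref{lm-critical}. This contradicts the choice of the partition.
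\end{proof}

We call $T$ the \df{core} of $K$. By choosing a path as in (iii) for each edge, we obtain an embedding of $T$ in the sphere.

\section{Faces and regions of the core}
\label{sc-regions}

In this section, $K$ is a critical subgraph with $\varphi(K)\ge1$. We write $W=w(K)$ and $h=\eg(K^*)$. Since $h+|\partial K|\le\varphi(K)+4\le5\varphi(K)$, we have
\begin{equation}
\label{eq-small}
W\ge M\qquad\text{and}\qquad h+|\partial K|\le 5W/M.
\end{equation}
In particular, Lemma~\ref{lm-core} applies. Let $T$ be the core of $K$.

We define a set $Q_0\subseteq V(T)$ as follows. Let $u$ be a vertex of $K$ that lies in $X\cup\partial K$. If $u\in V(T)$, we put $u$ into $Q_0$. Otherwise, $u$ lies in a unique subgraph $K_e$, and we put one end of $e$ into $Q_0$. Then $1\le|Q_0|\le W+|\partial K|$.

Suppose that an edge $e=xy$ of $T$ has no end in $Q_0$. Then $K_e$ contains no crossing and meets the rest of $H$ only in $x$ and $y$. The graph $K_e+xy$ is planar, because $T-e$ contains an $(x,y)$-path. By Observation~\ref{obs-basic}(ii), we may replace $K_e$ by a single edge without changing $h$ or the genera of the graphs $H_Y$. We assume from now on that this has been done for all such edges. This preserves~(\ref{eq-small}) and the conclusions of Lemma~\ref{lm-core}, which are the only properties of $K$ that we shall need. Thus $T-Q_0$ is a subgraph both of $H$ and of $K^*$.

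The \df{radial graph} $R$ of $T$ is the plane bipartite graph whose \df{nodes} are the vertices and the faces of $T$, with each face joined to the vertices on its boundary. The faces of $R$ are quadrangles, one for each edge of $T$. All distances in this section are measured in $R$. Note that if a vertex of $T$ is at distance at least 4 from $Q_0$, then all edges of $H$ at this vertex are edges of $T-Q_0$.

Take a 2-cell embedding of minimum Euler genus for each component of $K^*$. Together they form an embedding $\Pi$ of $K^*$ into a possibly disconnected surface $\Sigma$ of total Euler genus $h$. For a face $f$ of $T$, let $C_f$ be its boundary cycle. We say that $f$ is \df{bad} if it is at distance at least 5 from $Q_0$ and $C_f$ does not bound a face of $\Pi$. Let $Q_1$ be a maximal set of bad faces at pairwise distance at least 5.

The next lemma is a variant of the argument with disjoint K-graphs in~\cite[Sect.~7]{ms}; see also~\cite{mr}.

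\begin{lemma}
\label{lm-bad}
$|Q_1|\le h$.
\end{lemma}

\begin{proof}
For $f\in Q_1$, let $L_f$ be the boundary of the face of $T-V(C_f)$ that contains $f$. By Theorem~\ref{th-tutte}, $L_f$ is connected and every edge of $T$ leaving $C_f$ ends in $L_f$. Each vertex of $L_f$ lies on a face of $T$ that meets $C_f$, so it is at distance at most 3 from $f$. Hence $L_f$ is a subgraph of $K^*$ and avoids all cycles $C_{f'}$, $f'\in Q_1$. These cycles are pairwise disjoint.

Suppose that $C_f$ is two-sided in $\Sigma$. Since it does not bound a face of $\Pi$, edges of $K^*$ leave it on both sides. They are edges of $T$, so the two sides are joined through $L_f$. Consequently, cutting $\Sigma$ along all the cycles $C_f$, $f\in Q_1$, disconnects no component of $\Sigma$. Each cut decreases the Euler genus by at least 1, and the result follows.
\end{proof}

Let $Q=Q_0\cup Q_1$. By~(\ref{eq-small}), we have $|Q|\le2W$. A face of $T$ at distance at least 5 from $Q$ is called \df{common}. No edge of $H$ enters such a face from its boundary and $H$ is connected, so it is a face of $H$. By the maximality of $Q_1$, its boundary also bounds a face of $\Pi$. Let $U$ be the union of the closed common faces. Mapping them one by one, we obtain the following.

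\begin{observation}
\label{obs-common}
There is a homeomorphism from $U$ onto a union of closed faces of\/ $\Pi$ that maps each vertex and edge in $U$ to the same vertex or edge of $K^*$.
\end{observation}

A node of $R$ is \df{far} if its distance from $Q$ is at least 6. Every far face is common, and every far vertex is surrounded by common faces.

We now cut the sphere along curves that contain few nodes that are not far. Let $F$ be a spanning forest of $R$ with one component rooted at each node of $Q$, such that the path in $F$ from any node to its root is a shortest path to $Q$. Each of these \df{root paths} contains at most six nodes that are not far. Let $J$ be the spanning subgraph of the dual of $R$ formed by the edges dual to $E(R)\setminus E(F)$. It is planar and has maximum degree at most 4, and it is connected because $F$ has no cycles. Euler's formula gives
\begin{equation}
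\label{eq-J}
|E(J)|-|V(J)|=|Q|-2.
\end{equation}
We identify $V(J)$ with $E(T)$ and give each $e\in V(J)$ the weight $w(K_e)$, which is less than $t$.

\begin{lemma}
\label{lm-partition}
There is an absolute constant $c_1$ and a partition of $V(J)$ into connected sets of weight at most $t$ such that $\sum_\rho b_\rho\le c_1W/s$, where $b_\rho$ is the number of edges of $J$ leaving the set $\rho$.
\end{lemma}

\begin{proof}
As long as there is a vertex of weight 0 and degree at most 2, contract an edge joining it to a neighbor, keeping loops and parallel edges. This preserves~(\ref{eq-J}) and the bounds on degrees and weights. The resulting graph has at most $W$ vertices of degree at most 2. By~(\ref{eq-J}), it has at most $2|Q|+W\le5W$ other vertices. Theorem~\ref{th-lt} gives a set of $O(W/s)$ vertices whose deletion leaves components of weight at most $t$. Take these components and the single deleted vertices as the sets of the partition, and undo the contractions. Each edge between two different sets is incident with a deleted vertex, so there are $O(W/s)$ such edges.
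\end{proof}

We call the sets of this partition \df{regions}. Since $W>t$ and $J$ is connected, each region $\rho$ has $b_\rho\ge1$. Let $A_\rho$ be the union of the subgraphs $K_e$, $e\in\rho$. The \df{frontier} $Z_\rho$ is the subgraph of $R$ formed by the edges that have a quadrangle of $\rho$ on exactly one side. A vertex of $A_\rho$ that is not on $Z_\rho$ lies in no other subgraph $A_{\rho'}$. In particular, $\partial A_\rho\subseteq V(Z_\rho)\cup\partial K$.

\begin{lemma}
\label{lm-seams}
The subgraphs $A_\rho$ can be made into compatible pieces, with all collars contained in $U$, so that $A_\rho$ has at most $15b_\rho$ seams and at most $44b_\rho$ vertices of $T$ on $Z_\rho$ lie on none of these seams.
\end{lemma}

\begin{proof}
Write $Z=Z_\rho$ and $b=b_\rho$. All degrees in $Z$ are even, and exactly $b$ edges of $Z$ are not in $F$. Hence $Z$ has at most $b$ components and
\begin{equation}
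\label{eq-degrees}
\sum_{u\in V(Z)}(\deg_Z(u)-2)\le2b.
\end{equation}
If a node of $Z$ is not an end of one of these $b$ edges, then it is joined in $Z$ to one of its children in $F$. Therefore, every node of $Z$ lies on the root path of one of the at most $2b$ ends. Thus at most $12b$ nodes of $Z$ are not far.

Mark these nodes, the nodes of degree at least 4 in $Z$, and one node in each component of $Z$. By~(\ref{eq-degrees}), at most $14b$ nodes are marked, and their degrees sum to at most $30b$. Removing the marked points from $Z$ thus leaves at most $15b$ open arcs. Discard the arcs that contain at most two vertices of $T$, and shorten the others slightly at both ends. At most $14b+30b$ vertices of $T$ on $Z$ lie outside the remaining arcs.

All nodes on a remaining arc are far and have degree 2 in $Z$. Hence the arc lies in the interior of $U$ and meets $H$ only in vertices, none of which is a crossing. The quadrangles of $\rho$ lie on one side of it and the other quadrangles on the other side. We direct the arc so that $\rho$ is on the left. Then it is a seam of $A_\rho$, and it has a collar that is contained in $U$ and in the union of the closed quadrangles of $\rho$. The seams of one region are disjoint, and different regions have no quadrangle in common. So sufficiently thin collars have disjoint interiors.
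\end{proof}

A region $\rho$ is \df{usable} if $b_\rho\le 2c_1w(A_\rho)/s$ and every vertex of $\partial K$ in $A_\rho$ lies on $Z_\rho$. The regions that fail the first condition have total weight at most $W/2$, by Lemma~\ref{lm-partition}. At most $|\partial K|$ regions fail the second one, and by~(\ref{eq-small}) their total weight is at most $5tW/M\le W/4$. Thus the usable regions have total weight at least $W/4$. If $\rho$ is usable, then all terminals of $A_\rho$ lie on $Z_\rho$, and their number is at most $44b_\rho\le88c_1s$.

We conclude this section by selecting pieces that meet each other as the parts of a 2-sum do.

\begin{lemma}
\label{lm-family}
There is an absolute constant $c_2$ and a family $\F$ of usable regions of total weight at least $W/(c_2s)$ such that $\sum_{\rho\in\F}\eg(A_\rho^+)\le h$.
\end{lemma}

\begin{proof}
Let $I$ be the simple bipartite graph in which each usable region $\rho$ is joined to the terminals of $A_\rho$. The union of the closed quadrangles of a region has connected interior, and the terminals are corners of these quadrangles. Hence $I$ is planar, and each subgraph of $I$ with $n$ vertices has at most $2n$ edges. By Hall's Theorem, $I$ has an orientation in which all out-degrees are at most 2.

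Define a digraph on the usable regions as follows. There is an arc from $\rho'$ to $\rho\ne\rho'$ if $I$ has an edge directed from a terminal of $A_{\rho'}$ to $\rho$. All out-degrees in this digraph are at most $176c_1s$, so its underlying graph has a proper coloring with $O(s)$ colors. Let $\F$ be a color class of maximum weight. Its weight is at least $W/(c_2s)$ for a suitable $c_2$. If $v$ is a terminal both of $A_\rho$ and of $A_{\rho'}$ for distinct $\rho,\rho'\in\F$, then the edge $\rho v$ of $I$ is directed towards $v$. Hence each $\rho\in\F$ has at most two such terminals.

Open the seams of the pieces $A_\rho$, $\rho\in\F$, and draw the wheels as in (O1). These changes take place inside the collars, and thus inside $U$. By Observation~\ref{obs-common}, the same changes can be made to the embedding $\Pi$ of $K^*$. We obtain a graph $L$ embedded in $\Sigma$, so $\eg(L)\le h$.

The closures $A_\rho^+$, $\rho\in\F$, are edge-disjoint subgraphs of $L$. Each of them has its own copies of the vertices on its seams. A vertex shared by two closures is therefore either a common terminal that is not a crossing, or a copy of a crossing. The latter has degree at most 2 in $L$. Corollary~\ref{cr-sum} now gives the required inequality.
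\end{proof}

\section{Forbidden crossing sequences}
\label{sc-main}

We can now combine the results of the previous sections.

\begin{theorem}
\label{th-main}
There is a constant $c$ with the following property. Let $s\ge2$ be an integer and let $G$ be a nonplanar graph such that $\ocr(G)\ge cs^3\,\eg(G)$. Then
\begin{enumerate}[label=\rm(\roman*)]
\item $\ncr_k(G)\le\ocr(G)-s^2$ for every $k\ge cs$, and
\item $\ocr_k(G)\le\ocr(G)-s^2$ for every $k\ge cs^{3/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $c_0=\max\{20,10c_2\}$ and let $c\ge5c_0$. Joining two components of $G$ by an edge changes neither $\ocr(G)$ nor $\eg(G)$, and it decreases no crossing number. So we may assume that $G$ is connected. Let $H$ be the diagram of an optimal drawing of $G$ in the sphere. It suffices to find $Y\subseteq X$ such that
\begin{equation}
\label{eq-goal}
|Y|\ge s^2,\qquad \eg(H_Y)=O(s),\qquad g(H_Y)=O(s^{3/2}),
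\end{equation}
since then (i) and (ii) hold for a sufficiently large $c$.

We have $w(H)=\ocr(G)\ge5M\eg(G)$ and $\eg(G)\ge1$. Thus $H$ is rich and contains a critical subgraph $K$. Suppose first that $\varphi(K)\le0$. Then $K^*$ is planar and $|\partial K|\le4$. We regard $K$ as a piece without seams, and Theorem~\ref{th-replace} gives~(\ref{eq-goal}).

Suppose now that $\varphi(K)\ge1$. We use the notation of Sect.~\ref{sc-regions}. Let $\F$ be the family from Lemma~\ref{lm-family}. At most $h$ of its regions have a nonplanar closure, and each region has weight at most $t$. By~(\ref{eq-small}), the remaining regions of $\F$ have total weight at least
$$\frac{W}{c_2s}-\frac{5tW}{M}=\frac{W}{c_2s}-\frac{5W}{c_0s}\ge\frac{W}{2c_2s}\ge\frac{M}{2c_2s}\ge t.$$
Choose some of them so that their total weight $w$ satisfies $t\le w\le2t$. They are usable, so the sum of their numbers $b_\rho$ is at most $2c_1w/s\le4c_1s$. By Lemma~\ref{lm-seams}, the corresponding pieces are compatible and have $O(s)$ seams and $O(s)$ terminals in total. Their closures are planar. Theorem~\ref{th-replace} again gives~(\ref{eq-goal}).
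\end{proof}

As a corollary, the conjecture of Archdeacon, Bonnington, and \v{S}ir\'a\v{n} fails for sequences of every sufficiently large length.

\begin{corollary}
\label{cr-abs}
There are constants $k_0$ and $d$ such that, for all integers $k\ge k_0$ and $N\ge d(k+1)$, the strictly decreasing sequence
$$(N,\ N-1,\ \ldots,\ N-k,\ 0)$$
is neither the orientable nor the nonorientable crossing sequence of a graph.
\end{corollary}

\begin{proof}
Fix $s$ so large that $k_0=\lceil cs^{3/2}\rceil$ is less than $s^2$, and put $d=2cs^3$. Suppose that $G$ has the given crossing sequence of either kind. Then $G$ is nonplanar and embeds into $\SS_{k+1}$ or $\NN_{k+1}$. Thus $\eg(G)\le2(k+1)$ and $\ocr(G)=N\ge cs^3\,\eg(G)$. By Theorem~\ref{th-main}, the term of the sequence with index $k_0$ is at most $N-s^2$. But this term equals $N-k_0$, a contradiction.
\end{proof}

\section{Disjoint unions}
\label{sc-unions}

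In this section, we answer the question of DeVos, Mohar, and \v{S}\'amal. We need a rough bound on the number of graphs of given Euler genus. Estimates of this type are well known (see, e.g.,~\cite{mcs}), and we include the short proof.

\begin{lemma}
\label{lm-count}
For $m,h\ge1$, there are at most $2^{O(m)}h^h$ nonisomorphic connected graphs with at most $m$ edges and Euler genus at most $h$. Loops are allowed.
\end{lemma}

\begin{proof}
Take a 2-cell embedding of Euler genus $h'\le h$ and delete the edges dual to a spanning tree of the dual graph. What remains is an embedding with one face, consisting of a spanning tree and $h'\le m$ further edges. Cut each of these further edges in the middle. The embedding is then determined by a plane tree with at most $2m$ edges, a set of $2h'$ of its leaves, a pairing of these leaves, and a sign for each pair. This gives at most $2^{O(m)}h^h$ possibilities. The deleted edges are noncrossing chords of the single face. They are determined by a word of length at most $2m$ over three letters, which records the sides of the face and the first and second ends of the chords.
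\end{proof}

\begin{theorem}
\label{th-unions}
There is a constant $\varepsilon>0$ such that, for every surface $\Sigma$ of sufficiently large Euler genus $h$, there is a connected graph $G$ with the following properties:
\begin{enumerate}[label=\rm(\roman*)]
\item The disjoint union of two copies of $G$ has a drawing in $\Sigma$ with at most $18h$ crossings.
\item Every drawing of this union in $\Sigma$ in which the two copies do not cross each other has more than $\varepsilon h\log h$ crossings.
\end{enumerate}
In particular, the two copies cross each other in every optimal drawing.
\end{theorem}

\begin{proof}
Let $n=4\lfloor(h-1)/2\rfloor$. Consider the cubic graphs obtained by adding a perfect matching to a fixed cycle of length $n$. There are $(n-1)!!\ge(h-2)!$ matchings. A cubic graph on $n$ vertices has at most $n3^n$ rooted directed Hamilton cycles, so we obtain at least $2^{-O(h)}h^h$ nonisomorphic graphs.

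By Euler's formula, each of these graphs has orientable genus at most $n/4$, and hence embeds into $\Sigma$. Draw a second copy alongside the first one. The two copies run in parallel along the edges and cross at most nine times near each vertex. Since $9n\le18h$, all the graphs satisfy~(i).

Suppose that two copies of $G$ are drawn in $\Sigma$ with at most $r$ crossings and do not cross each other. Replace the crossings by vertices of degree 4. We obtain two disjoint connected graphs embedded in $\Sigma$, each with at most $3h+2r$ edges. By Theorem~\ref{th-blocks}, one of them has Euler genus at most $h/2$. The graph $G$ can be recovered from it by choosing one of the three pairings of the edges at each vertex of degree 4. By Lemma~\ref{lm-count}, there are at most $2^{O(h+r)}h^{h/2}$ such graphs $G$. If $r=\varepsilon h\log h$, where $\varepsilon$ is small and $h$ is large, then this is less than the number of graphs constructed above. Hence one of them satisfies~(ii).
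\end{proof}

\end{document}
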